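\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\dA}{d_{\mathcal A}}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Sharp conditions for large time convergence]{Sharp conditions for the large time convergence of unbounded solutions of first-order Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barles, Ley, Nguyen and Phan proved that the solutions of Eikonal type equations $u_t+H(x,Du)=l(x)$ in $\R^N$ converge as $t\to+\infty$ if $H$ is convex, $l$ stays away from its minimum at infinity, and the initial condition is bounded from below. We replace each of these three assumptions by a sharp one. Convexity becomes monotonicity along rays, which is also necessary when $H=H(p)$. The assumption on $l$ becomes a completeness condition for the metric $l\,|dx|$, which is necessary and sufficient for convergence to hold for all convex Hamiltonians. For the Eikonal equation, we find exactly which lower bounds on the initial condition force convergence. We also describe the behavior of bounded from below solutions, with no condition on $l$ at infinity, for a class of nonconvex Hamiltonians.
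\end{abstract}

\maketitle

\section{Introduction}

We study the limit as $t\to+\infty$ of the solutions of
\begin{equation}\label{cauchy}
\begin{cases}
u_t+H(x,Du)=l(x)&\text{in }\R^N\times(0,+\infty),\\
u(\cdot,0)=u_0&\text{in }\R^N.
\end{cases}
\end{equation}
In the whole paper $H$, $l$ and $u_0$ are continuous, $l\ge0$, and
\begin{align}
&0=H(x,0)\le H(x,p)\quad\text{for all }x,p\in\R^N,\label{Hmin}\\
&\lim_{|p|\to+\infty}\ \inf_{|x|\le R}H(x,p)=+\infty\quad\text{for all }R>0.\label{coer}
\end{align}
Solutions are continuous viscosity solutions, and curves are locally Lipschitz. We write $B_R=B(0,R)$ and
\[
\A=\{l=0\},\qquad \Omega=\{l>0\}.
\]
We say that $u$ \emph{converges} if $u(\cdot,t)$ has a finite locally uniform limit $v$ as $t\to+\infty$. By stability, $v$ then solves the ergodic problem with constant zero,
\begin{equation}\label{erg}
H(x,Dv)=l(x)\quad\text{in }\R^N.
\end{equation}

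Our starting point is the work of Barles, Ley, Nguyen and Phan \cite{blnp}. They suppose that, for a continuous function $\nu>0$ and constants $C_H,k_R$,
\begin{equation}\label{lip}
\begin{cases}
H(x,p)\ge\nu(x)|p|,\\
|H(x,p)-H(y,q)|\le k_R(1+|p|)|x-y|+C_H|p-q|\quad\text{for }x,y\in B_R.
\end{cases}
\end{equation}
Then \eqref{cauchy} is well posed without growth conditions. They prove \cite[Theorem 1.3]{blnp} that $u$ converges if, in addition, $H$ is convex in $p$, $u_0$ is bounded from below, and
\begin{equation}\label{liminf}
\liminf_{|x|\to+\infty}l(x)>\inf_{\R^N}l=0.
\end{equation}
Our aim is to find the optimal form of each of these three assumptions.

In the periodic setting, convergence is due to Namah and Roquejoffre \cite{nr} for convex Hamiltonians satisfying \eqref{Hmin}, and to Fathi \cite{fathi} for strictly convex ones. On the torus and in bounded domains, the method of Barles and Souganidis \cite{bs}, refined in \cite{bm,bim}, reaches some nonconvex Hamiltonians through inequalities of strict convexity type. Nakayasu and Namba \cite[Remark 4.9]{nn} observe, also in a compact setting, that certain strictly increasing functions of $|p|$ are allowed. In the whole space convergence may fail \cite{bs2,br}, and the convergence theorems of \cite{br,ishii08,ii,blnp} all concern convex Hamiltonians.

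Our first result asks only that $H$ be nondecreasing along rays:
\begin{equation}\label{rad}
H(x,\mu p)\le H(x,p)\quad\text{for all }x,p\in\R^N\text{ and }\mu\in[0,1].
\end{equation}
Fix a continuous function $\rho\ge0$ on $\R^N$, positive in $\Omega$, such that
\begin{equation}\label{rho}
H(x,p)<l(x)\quad\text{whenever }|p|<\rho(x).
\end{equation}
Under \eqref{lip} one may take $\rho=l/C_H$, and for $H=a(x)|p|$ one may take $\rho=l/a$. Let $d(x,y)$ be the infimum of $\int\rho(\gamma)|\dot\gamma|$ over the curves joining $x$ to $y$, and let $\dA(x)=\inf_{y\in\A}d(x,y)$.

\begin{theorem}\label{thmA} (Hamiltonians which are monotone along rays)
Assume \eqref{rad}, $\A\ne\emptyset$, and $\dA(x)\to+\infty$ as $|x|\to+\infty$. Then every solution $u$ of \eqref{cauchy} such that
\begin{equation}\label{growth}
\inf_{t\ge0}u(x,t)+\dA(x)\to+\infty\quad\text{as }|x|\to+\infty
\end{equation}
converges. Under \eqref{lip}, Condition \eqref{growth} holds as soon as $u_0+\dA\to+\infty$ at infinity.
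\end{theorem}

This contains \cite[Theorem 1.3]{blnp}, since convexity and \eqref{Hmin} give \eqref{rad}, while \eqref{liminf} makes $\dA$ grow at least linearly. But now $H$ may be constant on open sets, its sublevel sets need not be convex, $l$ may decay like $1/|x|$, and $u_0$ may tend to $-\infty$. The first assertion uses neither a modulus of continuity for $H$ nor uniqueness for \eqref{cauchy}.

In Theorem \ref{thmA} the set $\A$ is compact. To treat an arbitrary $l$, we use norms $\|\cdot\|_x$, $x\in\Omega$, such that $(x,p)\mapsto\|p\|_x$ is continuous. We denote the dual norms by $|\cdot|_x$. The \emph{length} of a curve $\gamma$ in $\Omega$ is $\int|\dot\gamma|_\gamma$. An \emph{escape curve} is a curve $\gamma:[0,+\infty)\to\Omega$ of finite length such that $|\gamma(s)|\to+\infty$. We assume that the sets $\{H(x,\cdot)<l(x)\}$ are uniformly star-shaped:
\begin{equation}\label{star}
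\begin{gathered}
\text{for every $\mu\in(0,1)$ there is $\delta>0$ such that, for all $x\in\Omega$,}\\
H(x,p)<l(x),\ \ 0\le\theta\le\mu,\ \ \|q\|_x\le\delta\ \Longrightarrow\ H(x,\theta p+q)<l(x).
\end{gathered}
\end{equation}

\begin{theorem}\label{thmB} (General right-hand sides)
Assume \eqref{star} and one of the following conditions:

\noindent(a) there is no escape curve;

\noindent(b) $H$ is bounded on $\R^N\times B_1$ and, for some $K>0$,
\[
l(x)\|p\|_x\le K\big(H(x,p)+l(x)\big)\quad\text{for all }x\in\Omega,\ p\in\R^N.
\]
Let $u$ be a bounded from below solution of \eqref{cauchy}. If $\A\neq\emptyset$ or if an escape curve exists, then $u$ converges. Otherwise $u(\cdot,t)\to+\infty$ locally uniformly.
\end{theorem}

Every quasiconvex $H$ satisfying \eqref{lip} fulfills \eqref{star}, and it fulfills (b) if $\inf\nu>0$. Both \eqref{star} and (b) hold, whatever $l$ is, for every continuous $H=H(p)$ which is positive off the origin and positively homogeneous of degree at least one. See Section \ref{sec:if}. For convex Hamiltonians which are reversible up to a constant, convergence without compactness of $\A$ goes back to the ``switch-back'' criterion of Ichihara and Ishii \cite{ii}. Case (b) is its nonconvex counterpart, and we make no claim of novelty for it when $H$ is convex.

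The third result shows that these conditions cannot be improved.

\begin{theorem}\label{thmC} (Necessary and sufficient conditions)

\noindent(i) Let $H=H(p)$ satisfy \eqref{lip}. The solution of \eqref{cauchy} converges for every $l$ satisfying \eqref{liminf} and every bounded from below $u_0$ if and only if \eqref{rad} holds.

\smallskip
\noindent(ii) Let $l$ be such that $\A\ne\emptyset$. The solution converges for every convex $H$ satisfying \eqref{lip} and every bounded from below $u_0$ if and only if
\begin{equation}\label{complete}
\int l(\gamma)|\dot\gamma|=+\infty\quad\text{for every curve $\gamma$ in $\Omega$ which tends to infinity.}
\end{equation}
The same is true with ``quasiconvex'' in place of ``convex''.

\smallskip
\noindent(iii) Let $H=a(x)|p|$, with $a$ positive, bounded and locally Lipschitz, and let $\rho=l/a$. Assume that $\A\neq\emptyset$ and $\dA\to+\infty$ at infinity, and let $g\in C(\R^N)$. The solution converges for every $u_0\ge g$ if and only if $g+\dA\to+\infty$ at infinity.
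\end{theorem}

For an isotropic Hamiltonian $H=h(|p|)$ satisfying \eqref{lip}, Theorems \ref{thmB}(b) and \ref{thmC}(i) give a complete answer: all bounded from below solutions converge, for all $l$ with $\A\ne\emptyset$, if and only if $h$ is nondecreasing.

It is natural to ask whether \eqref{rad} and \eqref{complete} together suffice when $\A$ is unbounded. They do not, even for $H=H(p)$ and periodic $l$ (Section \ref{sec:ex}). So Theorems \ref{thmA} and \ref{thmB} cannot be merged in this way. We do not claim that \eqref{star} is necessary for each individual anisotropic Hamiltonian, and we do not consider the positive ergodic constants of \cite[Theorem 1.4]{blnp}.

The proof in \cite{blnp} uses that a minimum of subsolutions is a subsolution, which fails without convexity. We compare instead $\Phi(u(x,t))$ with $u(x,s)$, where $\Phi$ is a bounded from above contraction, in the spirit of the Kruzhkov transform used in \cite{br}. For Theorem \ref{thmA} this gives an asymptotic monotonicity in time. That strategy is the one of \cite{bs,bim}; the new point is that \eqref{rad} is enough, with no strictness. For Theorem \ref{thmB} it shows that an oscillation of $u$ at one point persists along a whole escape curve. The monotonicity of $u$ on $\A$ is the observation of \cite{nr}, and the round trip in Lemma \ref{wait} is the switch-back idea of \cite{ii}. Our counterexamples use data oscillating on widely separated scales, as in \cite{bs2,br}. A one-dimensional instance of the failure in (iii) appears in \cite[Section 5.4]{blnp}.

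Section \ref{sec:erg} deals with supersolutions of the ergodic problem and Section \ref{sec:cauchy} with estimates for the Cauchy problem. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec:lt}, and Theorem \ref{thmC} in Section \ref{sec:opt}. The classical facts we use are stated in the Appendix.

\section{Supersolutions of the ergodic problem}\label{sec:erg}

Inequalities such as $\|Dw\|_x\ge\delta$, with $\delta>0$, are meant in the viscosity sense. Here $w$ is lower semicontinuous, may take the value $+\infty$, and is tested only where it is finite. The three lemmas below are variants of the decrease principle of \cite[Lemma 4.1]{ley}.

\begin{lemma}\label{cone}
Let $\|Dw\|_x\ge\delta$ near a point $z\in\Omega$ with $w(z)<+\infty$, and let $0\le\delta'<\delta$. Then it is impossible that
\[
w(y)\ge w(z)-(\delta'+o(1))|y-z|_z\quad\text{as }y\to z.
\]
\end{lemma}

\begin{proof}
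Otherwise, for $\delta''\in(\delta',\delta)$, the function $w+\delta''|\cdot-z|_z$ has a strict local minimum at $z$. The mollifications $n_\e$ of $|\cdot-z|_z$ converge uniformly and satisfy $\|Dn_\e\|_z\le1$. Hence $w+\delta''n_\e$ has local minimum points $y_\e\to z$, and
$\delta\le\delta''\|Dn_\e(y_\e)\|_{y_\e}\le\delta''(1+o(1))$, a contradiction.
\end{proof}

\begin{lemma}\label{descent}
Let $O$ be open with $\overline O\subset\Omega$. Let $w$ be lower semicontinuous and bounded from below on $\overline O$, with $\|Dw\|_x\ge\delta$ in $O$. Suppose that, for some $x_0\in O$, we have $w(x_0)<+\infty$ and $w>w(x_0)$ on $\partial O$. Then $O$ contains an escape curve.
\end{lemma}

\begin{proof}
Suppose it does not. Let $O_0$ be the component of $O$ containing $x_0$, and let $d_0(x,y)$ be the infimum of the lengths of the curves joining $x$ to $y$ in $O_0$. This distance induces the usual topology. We claim that $X=\{x\in O_0:w(x)\le w(x_0)\}$ is complete for $d_0$.

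A Cauchy sequence in $X$ has a subsequence whose consecutive terms can be joined to form a curve $\gamma:[0,+\infty)\to O_0$ of finite length. This curve does not tend to infinity, so it has a cluster point $z\in\overline O\subset\Omega$. Near $z$ the norms are uniformly equivalent to the Euclidean one. Thus $\gamma$ crosses each small annulus around $z$ only finitely many times, and it converges to $z$. By semicontinuity $w(z)\le w(x_0)$, so $z\notin\partial O$. Hence $z\in X$ and the sequence converges to $z$.

Ekeland's principle now gives $z\in X$ such that $w(y)\ge w(z)-\frac\delta2d_0(z,y)$ for $y\in X$. The same inequality is trivial for $y\in O_0\setminus X$. Since $d_0(z,y)\le(1+o(1))|y-z|_z$, this contradicts Lemma \ref{cone}.
\end{proof}

\begin{lemma}\label{lower}
Assume that $\A\neq\emptyset$ and $\dA\to+\infty$ at infinity. If $w$ is a continuous supersolution of \eqref{erg} and $w+\dA\to+\infty$ at infinity, then $w\ge\min_\A w+\dA$.
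\end{lemma}

\begin{proof}
Fix $x_0\in\R^N$ and $\e\in(0,1)$. Set $\Psi(r)=r-\e(1-e^{-r})$, so that $0<\Psi'<1$ on $[0,+\infty)$. Since $d(x_0,\cdot)\ge\dA-\dA(x_0)$, the function $w+\Psi(d(x_0,\cdot))$ attains its minimum at some $z$. Then
\[
w(y)\ge w(z)-\big(\Psi'(d(x_0,z))\rho(z)+o(1)\big)|y-z|\quad\text{as }y\to z.
\]
By \eqref{rho}, $|Dw|\ge\rho$ in $\Omega$. Lemma \ref{cone}, with $\|p\|_x=|p|/\rho(x)$, excludes $z\in\Omega$. So $z\in\A$, and
$w(x_0)\ge w(z)+\Psi(d(x_0,z))\ge\min_\A w+\dA(x_0)-\e$.
\end{proof}

\section{Estimates for the Cauchy problem}\label{sec:cauchy}

Let $u$ be a solution of \eqref{cauchy}. We shall often need that
\begin{equation}\label{bdd}
u\text{ is bounded on }B_R\times[0,+\infty)\text{ for every }R>0.
\end{equation}
Part (iii) of the next lemma is our substitute for equicontinuity.

\begin{lemma}\label{est}
(i) For all $x$ and all $t,h\ge0$, $u(x,t+h)\le u(x,t)+hl(x)$.

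\noindent(ii) If $u(x_0,\cdot)$ is bounded from above for some $x_0$, then $u$ is bounded from above on $B_R\times[0,+\infty)$ for every $R$.

\noindent(iii) Assume \eqref{bdd}. Let $R>0$ and $C=\max_{\overline B_{R+1}}l$. For every $\tau>0$ there is $P>0$ such that
\begin{equation}\label{prop}
u(y,s)\le u(x,t)+C(s-t)+P|x-y|\quad\text{for }x,y\in\overline B_R,\ s\ge t+\tau.
\end{equation}
\end{lemma}

\begin{proof}
(i) By \eqref{Hmin}, $u_t\le l$, and (F1) of the Appendix applies.

(ii) Let $M$ be an upper bound for $u(x_0,\cdot)$ and for $u_0$ on $B(x_0,R)$. By \eqref{coer}, for large $P$ the function
\[
W(y)=M+P|y-x_0|+(R-|y-x_0|)^{-1}
\]
is a smooth strict supersolution in $B(x_0,R)\setminus\{x_0\}$. It dominates $u$ at $y=x_0$ and at $t=0$, and it blows up on the sphere. Hence $u\le W$.

(iii) Let $|u|\le M$ on $\overline B_{R+1}\times[0,+\infty)$. Choose $P\ge2M$ such that $H(y,p)>2M/\tau$ for $y\in\overline B_{R+1}$ and $|p|\ge P$. On $\overline B(x,1)\times[t,t+\tau]$ consider
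\[
W(y,s)=u(x,t)+C(s-t)+P|y-x|+2M\Big(1-\frac{s-t}\tau\Big).
\]
We have $W\ge u$ when $s=t$, when $|y-x|=1$ and, by (i), when $y=x$. For $y\ne x$, $W$ is smooth and $W_s+H(y,DW)>C\ge l(y)$. So $u\le W$, which gives \eqref{prop} for $s=t+\tau$ and $|y-x|\le1$. The case $|y-x|>1$ follows from $P\ge2M$, and larger $s$ are covered by (i).
\end{proof}

Under \eqref{bdd}, set
\[
\ou(x)=\limsup_{t\to+\infty}u(x,t),\qquad\uu(x)=\liminf_{t\to+\infty}u(x,t).
\]
By \eqref{prop}, each of these functions varies by at most $C\tau+P|x-y|$ between two points $x,y\in B_R$, so both are continuous. Again by \eqref{prop},
\[
u(x,t+\tau)-C\tau-P|x-y|\le u(y,t)\le u(x,t-\tau)+C\tau+P|x-y|,
\]
so $\ou$ and $\uu$ coincide with the half-relaxed limits of $u$. Consequently $\ou$ is a subsolution and $\uu$ is a supersolution of \eqref{erg}, and
\begin{equation}\label{unif}
\uu-o(1)\le u(\cdot,t)\le\ou+o(1)\quad\text{locally uniformly as }t\to+\infty.
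\end{equation}
In particular $u$ converges if and only if $\ou=\uu$. By Lemma \ref{est}(i),
\begin{equation}\label{onA}
\ou=\uu\quad\text{on }\A.
\end{equation}

Under (b), the tail of an escape curve behaves almost like a point of $\A$.

\begin{lemma}\label{wait}
Assume (b) of Theorem \ref{thmB}. If an escape curve of length $L$ starts at $y$, then $u(y,t+h)\le u(y,t)+16KL$ for all $t,h\ge0$.
\end{lemma}

\begin{proof}
By approximation, there is a locally finite polygonal line in $\Omega$, of length at most $2L$, going from $y$ to infinity. Parametrize it as $\xi:[0,T)\to\Omega$ with $|\dot\xi|_\xi=l(\xi)/(2K)$. Then $\int_0^Tl(\xi)\le4KL$. With $e=\dot\xi/|\dot\xi|$, (b) gives
\[
|\dot\xi|\le\|e\|_\xi\,|\dot\xi|_\xi\le\tfrac12\big(H(\xi,e)+l(\xi)\big).
\]
Since $H(\xi,e)$ is bounded and $\xi$ tends to infinity, we must have $T=+\infty$.

Define $X:[t,t+h]\to\Omega$ by following $\xi$ during the time $h/2$ and then retracing it. On each piece where $X$ is $C^1$, and for $x$ close to $X(s)$, we have $|\dot X(s)|_x\le l(x)/K$. Hence $p\cdot\dot X(s)\le H(x,p)+l(x)$ for all $p$. Therefore $\tilde u(x,s)=u(x+X(s),s)$ satisfies $\tilde u_s\le2l(x+X(s))$ near $x=0$. By (F1),
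\[
u(y,t+h)-u(y,t)\le2\int_t^{t+h}l(X)\le16KL.\qedhere
\]
\end{proof}

\section{Large time behavior}\label{sec:lt}

For $0<\mu\le1$ and $M>0$, we fix $\Phi=\Phi_{\mu,M}\in C^1(\R)$ such that
\[
\Phi(r)=\mu r\ \text{ for }r\le M,\qquad0<\Phi'\le\mu,\qquad\Phi<M+1.
\]
Notice that $\Phi(r)\le r$ for $r\ge0$. Both proofs rely on the following lemma.

\begin{lemma}\label{double}
Let $u$ be a solution of \eqref{cauchy} and let $g(x,t,s)$ be $C^1$. Suppose that $\Phi(u(x,t))-u(x,s)-g(x,t,s)$ has a local maximum at $(z,t_*,s_*)$, with $t_*,s_*>0$. Let $\sigma=\Phi'(u(z,t_*))$. Then there is $p\in\R^N$ such that
\[
\frac{g_t}\sigma+H(z,p)\le l(z)\le-g_s+H(z,\sigma p-Dg),
\]
where the derivatives of $g$ are taken at $(z,t_*,s_*)$.
\end{lemma}

\begin{proof}
Adding to $g$ the squared distance to $(z,t_*,s_*)$, we may assume that the maximum is strict. Then
\[
\Phi(u(x,t))-u(y,s)-g(y,t,s)-\frac{|x-y|^2}{2\e}
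\]
has local maximum points $(x,y,t,s)$ which tend to $(z,z,t_*,s_*)$ as $\e\to0$. Put $\sigma_\e=\Phi'(u(x,t))$ and $p_\e=(x-y)/(\e\sigma_\e)$. The viscosity inequalities read
\[
g_t/\sigma_\e+H(x,p_\e)\le l(x),\qquad-g_s+H(y,\sigma_\e p_\e-Dg)\ge l(y).
\]
Since $\sigma_\e\to\sigma>0$, the first one and \eqref{coer} show that $p_\e$ is bounded. We pass to the limit along a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\emph{Step 1: bounds.}
By \eqref{growth}, $u$ is bounded from below on $\partial B_R\times[0,+\infty)$ for large $R$. Constants are subsolutions, so by (F2) it is bounded from below on $B_R\times[0,+\infty)$. Since $\A\ne\emptyset$, Lemma \ref{est}(i)-(ii) gives \eqref{bdd}. Lemma \ref{lower} applies to $\uu$. After adding a constant to $u$, we thus have
\begin{equation}\label{coeru}
\uu\ge1\quad\text{and}\quad\uu(x)\to+\infty\ \text{ as }|x|\to+\infty.
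\end{equation}

\emph{Step 2: asymptotic monotonicity.}
We claim that, for all $x_0\in\R^N$ and $h\ge0$,
\begin{equation}\label{mono}
\limsup_{s\to+\infty}\big(u(x_0,s+h)-u(x_0,s)\big)\le0.
\end{equation}
Take $M>\ou(x_0)$, $\mu\in(0,1)$, $\eta>0$ and $\Phi=\Phi_{\mu,M}$. By \eqref{coeru} and \eqref{unif}, there are $R>|x_0|$ and $T>0$ such that, for $t\ge T$,
\[
u(\cdot,t)\ge0\text{ on }\overline B_R,\qquad u(\cdot,t)\ge M+1\text{ on }\partial B_R,\qquad u(x_0,t)\le M.
\]
Choose $\beta>0$ with $\beta(M+1)<\eta(1/\mu-1)$ and set $\psi(s)=(M+1)e^{-\beta(s-T)}$. For $\alpha>0$, consider
\[
\Theta(x,t,s)=\Phi(u(x,t))-u(x,s)-\eta(t-s)-\psi(s)-\alpha s
\]
for $x\in\overline B_R$ and $T\le s\le t$. This function attains its maximum. It is negative when $x\in\partial B_R$, when $s=T$ and when $s=t$. So a positive maximum would be attained at an interior point. Lemma \ref{double} and \eqref{rad} would then give, for some $\sigma\in(0,\mu]$,
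\[
\frac\eta\sigma+H(z,p)\le\eta-\psi'(s_*)-\alpha+H(z,\sigma p)\le\eta+\beta(M+1)+H(z,p),
\]
contrary to the choice of $\beta$. Hence $\Theta\le0$. Letting $\alpha\to0$, we obtain
\[
u(x_0,s+h)-u(x_0,s)\le(1-\mu)M+\eta h+\psi(s)\quad\text{for }s\ge T.
\]
We let $s\to+\infty$, and then $\mu\to1$ and $\eta\to0$, to get \eqref{mono}.

\smallskip
\emph{Step 3: a stationary limit point.}
Let $(x_j)$ be dense in $\R^N$. Choose $a_j>0$ with $\sum_ja_j\sup_t|u(x_j,t)|<+\infty$, and set $f(t)=\sum_ja_ju(x_j,t)$. Choose $t_n\to+\infty$ such that $f(t_n)\to\liminf_{t\to+\infty}f(t)$ and such that $u(x_j,t_n)$ has a limit $v_j$ for each $j$.

Fix $h\ge0$ and let $e_{j,n}=u(x_j,t_n+h)-u(x_j,t_n)$. By \eqref{mono} and dominated convergence, $\sum_ja_je_{j,n}^+\to0$. By the choice of $t_n$, $\liminf_n\sum_ja_je_{j,n}\ge0$. Hence $e_{j,n}\to0$, that is,
\[
u(x_j,t_n+h)\to v_j\quad\text{for all $j$ and all }h\ge0.
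\]
Let $V^*$ and $V_*$ be the half-relaxed limits of the sequence $u(\cdot,t_n+\cdot)$ in $\R^N\times(0,+\infty)$. For $y,x_j\in B_R$, $h,h'>0$ and $0<2\tau<h$, we apply \eqref{prop} from the time $t_n+h-2\tau$ and up to the time $t_n+h'+2\tau$. This gives
\[
V^*(y,h)\le v_j+2C\tau+P|y-x_j|,\qquad V_*(y,h')\ge v_j-2C\tau-P|y-x_j|.
\]
Letting $x_j\to y$ and then $\tau\to0$, we find $V^*(y,h)\le V_*(y,h')$. So $u(\cdot,t_n+\cdot)$ converges locally uniformly to a function $V$ of $x$ alone. It solves \eqref{erg}, it is locally Lipschitz by \eqref{coer}, and $V\ge\uu$.

\smallskip
\emph{Step 4: stability of $V$.}
Fix $x_0$, $M>V(x_0)$ and $\e>0$. By \eqref{rad}, a $C^1$ function of $V$ is a subsolution of \eqref{erg} if its derivative lies in $(0,1]$, and a supersolution if its derivative is at least $1$.

Let $\Phi=\Phi_{1,M}$ and take $R>|x_0|$ with $\uu>M+1$ on $\partial B_R$. For large $n$, we have $\Phi(V)-\e\le u$ on the parabolic boundary of $B_R\times(t_n+1,+\infty)$. By (F2), $\uu(x_0)\ge V(x_0)-\e$.

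The open set $G=\{V<M+1\}$ is bounded by \eqref{coeru}. Choose $\Psi\in C^1(\R)$ with $\Psi'\ge1$, $\Psi(r)=r$ for $r\le M$, and $\Psi(M+1)\ge\sup_{\overline G\times[0,+\infty)}u$. For large $n$, we have $u\le\Psi(V)+\e$ on the parabolic boundary of $G\times(t_n+1,+\infty)$. By (F2), $\ou(x_0)\le V(x_0)+\e$. Thus $\ou=\uu=V$, and $u$ converges.

\smallskip
\emph{Step 5: the condition on $u_0$.}
Assume \eqref{lip} and $u_0+\dA\to+\infty$. For every $k>0$ there is $C_k$ such that $u_0\ge\psi_k:=\min\{-C_k,k-\dA\}$. Every supergradient $p$ of $\psi_k$ at $x$ satisfies $|p|\le\rho(x)$, so $H(x,p)\le l(x)$. Thus $\psi_k$ is a subsolution, and $u\ge\psi_k$ by (F3). Therefore $\inf_tu+\dA\ge\min\{\dA-C_k,k\}$ for all $k$, which is \eqref{growth}.\qed

\subsection{Proof of Theorem \ref{thmB}}

We may assume that $u\ge0$.

\smallskip
\emph{Step 1: the alternative.}
Suppose that $\A=\emptyset$ and that there is no escape curve. The lower half-relaxed limit $w$ of $u$ as $t\to+\infty$ takes its values in $[0,+\infty]$ and is a supersolution of \eqref{erg}. By \eqref{star} with $p=0$, it satisfies $\|Dw\|_x\ge\delta$ in $\R^N$ for some $\delta>0$. Lemma \ref{descent}, with $O=\R^N$, forces $w\equiv+\infty$. So $u(\cdot,t)\to+\infty$ locally uniformly.

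In the remaining cases, either $\A\ne\emptyset$, or there is an escape curve and (b) holds. By Lemma \ref{est}(i) or Lemma \ref{wait}, $u(y,\cdot)$ is bounded for some $y$. Lemma \ref{est}(ii) then gives \eqref{bdd}.

Assume by contradiction that $\uu(x_0)<\ou(x_0)$ for some $x_0$. Take $\mu\in(0,1)$ with $\uu(x_0)<\mu\ou(x_0)$, and let $\delta$ be given by \eqref{star}. Set
\[
\Phi=\Phi_{\mu,\ou(x_0)},\qquad w=\uu-\Phi(\ou),\qquad\kappa=-w(x_0)/2>0,\qquad O=\{w<-\kappa\}.
\]
The function $w$ is continuous and bounded from below. Since $\Phi(\ou)\le\ou$,
\begin{equation}\label{gap}
\ou-\uu\ge\kappa\quad\text{on }\overline O.
\end{equation}
In particular $\overline O\subset\Omega$, by \eqref{onA}.

\smallskip
\emph{Step 2: $\|Dw\|_x\ge\delta$ in $O$.}
Otherwise there are a closed ball $B=\overline B(z_0,r)\subset O$ and $\varphi\in C^1$ such that $w-\varphi$ vanishes at $z_0$, is positive on $B\setminus\{z_0\}$, and $\|D\varphi(x)\|_x<\delta$ on $B$.

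After reducing $r$, there are arbitrarily large times $t_0$ and $s_0$ such that
\begin{equation}\label{start}
u(\cdot,t_0)\le\ou-\kappa/2\quad\text{and}\quad u(\cdot,s_0)\ge\uu+\kappa/2\quad\text{on }B.
\end{equation}
Indeed, use \eqref{prop} with $C\tau\le\kappa/8$. There are arbitrarily large $t$ with $u(z_0,t)\le\uu(z_0)+\kappa/8$. For such $t$ and $y\in B$, \eqref{gap} gives
\[
u(y,t+\tau)\le\uu(z_0)+\kappa/4+Pr\le\ou(z_0)-3\kappa/4+Pr.
\]
This is at most $\ou(y)-\kappa/2$ if $r$ is small. In the same way, $s_0=s-\tau$ works whenever $u(z_0,s)\ge\ou(z_0)-\kappa/8$.

Consider
\[
\Gamma(x,t,s)=\Phi(u(x,t))-u(x,s)+\varphi(x)\quad\text{on }Q=B\times[t_0,+\infty)\times[s_0,+\infty).
\]
By \eqref{unif}, $\Gamma\le\varphi-w+o(1)$ on $Q$ as $t_0,s_0\to+\infty$. The function $\varphi-w$ is nonpositive on $B$ and negative on $\partial B$. By \eqref{start} and $\Phi'>0$, the bound on $\Gamma$ improves by a fixed positive amount when $t=t_0$ or $s=s_0$. So, for $t_0,s_0$ large, $\Gamma\le-c<0$ on $\partial Q$. On the other hand,
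\[
\sup_Q\Gamma\ge\Phi(\ou(z_0))-\uu(z_0)+\varphi(z_0)=0.
\]
Hence, for small $\eta>0$, the function $\Gamma-\eta(t-t_0)-\eta(s-s_0)$ attains its maximum at an interior point of $Q$. Lemma \ref{double} yields $z\in B$, $\sigma\in(0,\mu]$ and $p$ such that
\[
H(z,p)<l(z)<H(z,\sigma p+D\varphi(z)).
\]
This contradicts \eqref{star}.

\smallskip
\emph{Step 3: conclusion.}
On $\partial O$ we have $w=-\kappa>w(x_0)$. By Lemma \ref{descent}, $O$ contains an escape curve. This is impossible under (a). Under (b), choose a tail of this curve whose length $L$ satisfies $16KL<\kappa$, and let $y$ be its starting point. Lemma \ref{wait} gives $\ou(y)\le\uu(y)+16KL$, which contradicts \eqref{gap}.\qed

\section{Optimality and examples}\label{sec:opt}

\subsection{Admissible Hamiltonians and sufficiency in Theorem \ref{thmC}}\label{sec:if}

Let $H$ be quasiconvex in $p$ and satisfy \eqref{lip}. Put $\|p\|_x=C_H|p|/l(x)$. The set $\{H(x,\cdot)<l(x)\}$ is convex and contains the open unit ball of this norm. So \eqref{star} holds for any $\delta<1-\mu$. Condition (a) is exactly \eqref{complete}, and (b) holds if $\inf\nu>0$.

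Next let $H(x,p)=H_0(S(x)p)$. Here $S$ is a bounded continuous field of invertible matrices, and $H_0$ is continuous, positive off the origin and positively homogeneous of degree $m\ge1$. Put $\|p\|_x=|S(x)p|/l(x)^{1/m}$. Then \eqref{star} follows from the homogeneity of $H_0$ and its uniform continuity on bounded sets. Condition (b) follows from $H(x,p)\ge c\,l(x)\|p\|_x^m$.

Under \eqref{lip}, $u\ge\inf u_0$ by (F3). So the ``if'' part of Theorem \ref{thmC}(ii) follows from Theorem \ref{thmB}(a). The ``if'' parts of (i) and (iii) follow from Theorem \ref{thmA}. We now prove the converse statements.

\subsection{Necessity of the monotonicity along rays}\label{sec:i}

Let $H=H(p)$ satisfy \eqref{lip} but not \eqref{rad}. By continuity, monotonicity fails on an open set of rays. By the theorems of Rademacher and Fubini, $H$ is differentiable at some $p_0$ with $p_0\cdot DH(p_0)<0$. Set $e=-DH(p_0)$, so that $p_0\cdot e>0$.

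Using a cutoff on the unit sphere, we interpolate between $p_0\cdot x$ and $|x|$. This gives a function $k$ which is smooth, positive and positively homogeneous of degree one in $\R^N\setminus\{0\}$, and equal to $p_0\cdot x$ on $B(e,\kappa)$ for some $0<\kappa<|e|$. Let $\phi\ge0$ be smooth, zero near the origin and equal to $k$ outside a ball. Define
\[
l=H(D\phi).
\]
Since $|Dk(x)|\ge k(x)/|x|$ by Euler's identity, $l$ satisfies \eqref{liminf}.

Let $F(y)=\chi(|y-e|/\kappa)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,+\infty)$. For $\tau>\tau_0>0$ and $0\le t\le\tau-\tau_0$, set $y=x/(\tau-t)$ and $f(x,t)=F(y)$. Then
\begin{equation}\label{transport}
f_t+DH(p_0)\cdot Df=(y-e)\cdot Df\le-\frac\kappa2|Df|.
\end{equation}
Fix $\tau_0$ so large that $\phi=p_0\cdot x$ on $B(\tau e,\tau\kappa)$ for all $\tau\ge\tau_0$, and that
\[
|H(p_0+q)-H(p_0)-DH(p_0)\cdot q|\le\frac\kappa2|q|\quad\text{for }|q|\le\|DF\|_\infty/\tau_0.
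\]
By \eqref{transport}, $\phi+f$ is a classical subsolution and $\phi+1-f$ is a classical supersolution.

Choose $\tau_n\to+\infty$, with $\tau_n>\tau_0$ for $n\ge1$, such that the closed balls $\overline B(\tau_ne,\tau_n\kappa)$ are disjoint. Let $u_0=\phi+b$, where $b$ is continuous, $0\le b\le1$, and $b$ equals $1$ on the $n$-th ball for even $n$ and $0$ for odd $n$. Comparison with the above functions, for $\tau=\tau_n$, shows that $u(\tau_0e,\tau_n-\tau_0)$ is at least $\phi(\tau_0e)+1$ for even $n$ and at most $\phi(\tau_0e)$ for odd $n$. So $u$ does not converge. This proves Theorem \ref{thmC}(i).

\subsection{Necessity of the completeness condition}\label{sec:ii}

Suppose that \eqref{complete} fails for a curve $\gamma$. We approximate it by a polygonal line, erase the loops, round the corners and drop an initial piece. We may thus assume that $\gamma:[0,+\infty)\to\Omega$ is a smooth proper embedding, parametrized by Euclidean arclength, with $\int_0^{+\infty}l(\gamma)\le\frac12$. We shall turn $\gamma$ into a one-way road.

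There are a smooth function $g$ and a locally Lipschitz field $b_0$ on $\R^N$, with $|b_0|\le1$, such that $g(\gamma(s))=s$ and $b_0(\gamma(s))=\dot\gamma(s)$. Then $b_0\cdot Dg=1$ on $\gamma$. Let $W$ be a union of open balls centered at the points $\gamma(s)$, each so small that on it
\[
b_0\cdot Dg>0,\qquad g>s-1,\qquad l>\tfrac12l(\gamma(s)).
\]
It follows that
\begin{equation}\label{lpos}
\inf\{l(x):x\in W,\ g(x)\le r\}>0\quad\text{for every }r>0.
\end{equation}
Take smooth functions $\zeta,\zeta_1$ with values in $[0,1]$ such that $\operatorname{supp}\zeta\subset W$, $\zeta=1$ near $\operatorname{supp}\zeta_1$, and $\zeta_1=1$ on $\gamma$. Put $b=\zeta_1b_0$, so that $b\cdot D\zeta=0$ and $b\cdot Dg\ge0$. Choose a smooth $\nu:\R^N\to(0,1]$ with $\nu(|D\zeta|+|Dg|)\le l$ on $\operatorname{supp}\zeta$. The Hamiltonian
\[
H(x,p)=\nu(x)|p|+(-b(x)\cdot p)^+
\]
is convex and satisfies \eqref{lip}. By (F4), $u(x_0,t)$ is the infimum of the cost
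\begin{equation}\label{cost}
\int_0^tl(X(s))\,ds+u_0(X(t))
\end{equation}
over the trajectories with $X(0)=x_0$ and $\dot X=\alpha b(X)+\nu(X)\beta$, where $0\le\alpha\le1$ and $|\beta|\le1$.

Let $x_0=\gamma(0)$ and $y_k=\gamma(s_k)$, for a sequence $s_k\to+\infty$ to be chosen. Define
\begin{equation}\label{wells}
\omega(x)=\max_k\,(1-|x-y_k|)^+
\end{equation}
and $u_0=1-\omega$. Following $\gamma$ gives $u(x_0,s_k)\le\frac12$.

Consider now a trajectory of duration $t$ and of cost less than $1$. It ends in some ball $B(y_k,1)$, and $\int_0^tl(X)<1$. Since $|\frac d{ds}\zeta(X)|\le l(X)$ and $\zeta(x_0)=1$, it stays in $\{\zeta>0\}\subset W$. There $\frac d{ds}g(X)\ge-l(X)$, so $g(X)\le1+\sup_{B(y_k,1)}g$ along the whole trajectory. By \eqref{lpos}, $t\le T_k^+$ for a finite number $T_k^+$ which depends only on the point $y_k$. Since the speed is at most $2$, we also have $t\ge T_k^-:=(|y_k-x_0|-1)/2$.

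Choose the $s_k$ inductively so that $T_{k+1}^->1+\max_{j\le k}\max\{T_j^-,T_j^+\}$. Then there are arbitrarily large times $t$ outside all the intervals $[T_k^-,T_k^+]$. At these times $u(x_0,t)\ge1$. So $u$ does not converge, and Theorem \ref{thmC}(ii) is proved.

\subsection{Necessity of the lower bound on the initial data}

We are in the setting of Theorem \ref{thmC}(iii). By (F4), $u$ is given by \eqref{cost}, now with the constraint $|\dot X|\le a(X)$. Every trajectory satisfies $\int l(X)\ge\int\rho(X)|\dot X|$, with equality at full speed.

Suppose that $g(y_k)+\dA(y_k)\le M$ for some $M$ and some sequence $|y_k|\to+\infty$. For large $k$, a curve from $y_k$ to $\A$ of $\rho$-length at most $\dA(y_k)+\frac12$ meets the compact set $\{\dA=3\}$. It does so at a point $x_k$ with $d(x_k,y_k)\le\dA(y_k)-\frac52$. Passing to a subsequence, we find $x_0$ such that
\[
\dA(x_0)=3,\qquad d(x_0,y_k)<\dA(y_k)-2\quad\text{for all }k.
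\]
With $\omega$ as in \eqref{wells}, let $u_0=\max\{g,M-\omega\dA\}$. Then $u_0\ge g$ and $u_0(y_k)=M-\dA(y_k)$. Traveling from $x_0$ to $y_k$ at full speed, we get $u(x_0,t)\le M-2$ for arbitrarily large $t$.

A trajectory of duration $t$ and of cost less than $M$ ends in some $B(y_k,1)$ and satisfies $\int_0^tl(X)<\dA(X(t))$. It cannot meet $\{\dA\le1\}$, since this would require $\int_0^tl(X)\ge2+\dA(X(t))-1$. So it stays in
\[
\Big\{1\le\dA\le3+\sup_{B(y_k,1)}\dA\Big\},
\]
which is a compact subset of $\Omega$. Hence $t\le T_k^+$, where $T_k^+$ is finite and depends only on $y_k$. Also $t\ge T_k^-:=(|y_k-x_0|-1)/\sup a$. As in Section \ref{sec:ii}, if $u_0$ is built from a sufficiently sparse subsequence of $(y_k)$, then $u(x_0,t)\ge M$ for arbitrarily large $t$. So $u$ does not converge. The proof of Theorem \ref{thmC} is complete.

\subsection{Monotonicity along rays is not enough when $\A$ is unbounded}\label{sec:ex}

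In $\R^2$, let
\[
H(p)=\Big(2+\frac{p_1}{|p|}\Big)h(|p|),\qquad h(r)=\min\{r,1\}+(r-3)^+,
\]
with $H(0)=0$. This Hamiltonian is Lipschitz, satisfies \eqref{rad}, and $|p|/3\le H(p)\le3|p|$. Let $\phi$ be smooth and doubly periodic, with isolated critical points, and equal to $2x_2$ for $|x_2|\le1$. (Take such a function of $x_2$ alone, without the condition on critical points, and perturb it away from the strip into a Morse function.) Put $l=H(D\phi)$. Then $l$ is periodic and $\A$ is discrete, so \eqref{complete} holds. With $\|p\|_x=|p|/l(x)$, both (a) and (b) of Theorem \ref{thmB} hold.

For small $|q|$ we have $H((0,2)+q)=2+q_1/|(0,2)+q|$, and therefore
\begin{equation}\label{flat}
\big|H((0,2)+q)-2-\tfrac12q_1\big|\le\tfrac18|q_1|.
\end{equation}
Let $F$ be as in Section \ref{sec:i}, in dimension one, with $e=-\frac12$ and $\kappa=\frac14$. Let $G$ be smooth and supported in $(-1,1)$, with $0\le G\le1=G(0)$. For $0\le t\le\tau-1$, set
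\[
f(x,t)=\e\,G(x_2)F\big(x_1/(\tau-t)\big).
\]
As in \eqref{transport}, $f_t+\frac12f_{x_1}\le-\frac18|f_{x_1}|$. By \eqref{flat}, for $\e$ small and independent of $\tau$, $\phi+f$ is a subsolution and $\phi+\e G-f$ is a supersolution.

Take $u_0=\phi+\e G(x_2)b(x_1)$, where $b$ is Lipschitz, $0\le b\le1$, and on $[-3\cdot4^{n-1},-4^{n-1}]$ it equals $1$ for even $n$ and $0$ for odd $n$. At the point $(-\frac12,0)$ and the times $4^n-1$, comparison gives alternately $u\ge\phi+\e$ and $u\le\phi$. This bounded solution does not converge.

\appendix
\section{Classical facts}

\noindent(F1) \cite[Theorem I.14]{cl} Let $w$ and $f$ be continuous, with $w_t\le f$ in the viscosity sense in an open set. Then $w(x,t_2)-w(x,t_1)\le\int_{t_1}^{t_2}f(x,t)\,dt$ whenever this set contains $\{x\}\times[t_1,t_2]$.

\smallskip
\noindent(F2) \cite{barles} Let $H,l$ be continuous and let $G$ be bounded and open. Consider a subsolution and a supersolution of the equation in \eqref{cauchy} in $G\times(T,+\infty)$, continuous up to the boundary, one of them being Lipschitz. If the first lies below the second on the parabolic boundary, then it does so everywhere.

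\smallskip
\noindent(F3) (\cite{ishii84,ley}; see also \cite[Theorem A.1]{blnp}) Under \eqref{lip}, a subsolution which lies below a supersolution at $t=0$ does so at all later times, with no growth condition. The comparison is local, with finite speed of propagation. By truncation of the data, \eqref{cauchy} therefore has a unique solution for every continuous $u_0$.

\smallskip
\noindent(F4) \cite{bcd} Let $H(x,p)=\max_{c\in\mathcal C}\{-f(x,c)\cdot p\}$, where $\mathcal C$ is compact and $f$ is bounded, continuous, and locally Lipschitz in $x$ uniformly in $c$. Then the solution of \eqref{cauchy} at $(x_0,t)$ is the infimum of \eqref{cost} over the trajectories $\dot X=f(X,c(\cdot))$, $X(0)=x_0$, with measurable controls.

\smallskip
\noindent(F5) (Ekeland's principle \cite{ekeland}) Let $w$ be real-valued, lower semicontinuous and bounded from below on a nonempty complete metric space $(X,d_0)$. For every $\e>0$ there is $z\in X$ such that $w\ge w(z)-\e d_0(z,\cdot)$.

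\begin{thebibliography}{99}

\bibitem{bcd} M.~Bardi and I.~Capuzzo Dolcetta. \emph{Optimal control and viscosity solutions of Hamilton-Jacobi-Bellman equations}. Birkh\"auser, Boston, 1997.

\bibitem{barles} G.~Barles. \emph{Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}. Springer, Paris, 1994.

\bibitem{bim} G.~Barles, H.~Ishii, and H.~Mitake. A new PDE approach to the large time asymptotics of solutions of Hamilton-Jacobi equations. \emph{Bull. Math. Sci.}, 3:363--388, 2013.

\bibitem{blnp} G.~Barles, O.~Ley, T.-T.~Nguyen, and T.~V.~Phan. Large time behavior of unbounded solutions of first-order Hamilton-Jacobi equations in $\R^N$. \emph{Asymptot. Anal.}, 112:1--22, 2019. Numbering follows arXiv:1709.08387.

\bibitem{bm} G.~Barles and H.~Mitake. A PDE approach to large-time asymptotics for boundary-value problems for nonconvex Hamilton-Jacobi equations. \emph{Comm. Partial Differential Equations}, 37:136--168, 2012.

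\bibitem{br} G.~Barles and J.-M.~Roquejoffre. Ergodic type problems and large time behaviour of unbounded solutions of Hamilton-Jacobi equations. \emph{Comm. Partial Differential Equations}, 31:1209--1225, 2006.

\bibitem{bs} G.~Barles and P.~E.~Souganidis. On the large time behavior of solutions of Hamilton-Jacobi equations. \emph{SIAM J. Math. Anal.}, 31:925--939, 2000.

\bibitem{bs2} G.~Barles and P.~E.~Souganidis. Some counterexamples on the asymptotic behavior of the solutions of Hamilton-Jacobi equations. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 330:963--968, 2000.

\bibitem{cl} M.~G.~Crandall and P.-L.~Lions. Viscosity solutions of Hamilton-Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem{ekeland} I.~Ekeland. On the variational principle. \emph{J. Math. Anal. Appl.}, 47:324--353, 1974.

\bibitem{fathi} A.~Fathi. Sur la convergence du semi-groupe de Lax-Oleinik. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 327:267--270, 1998.

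\bibitem{ii} N.~Ichihara and H.~Ishii. Long-time behavior of solutions of Hamilton-Jacobi equations with convex and coercive Hamiltonians. \emph{Arch. Ration. Mech. Anal.}, 194:383--419, 2009.

\bibitem{ishii84} H.~Ishii. Uniqueness of unbounded viscosity solution of Hamilton-Jacobi equations. \emph{Indiana Univ. Math. J.}, 33:721--748, 1984.

\bibitem{ishii08} H.~Ishii. Asymptotic solutions for large time of Hamilton-Jacobi equations in Euclidean $n$ space. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 25:231--266, 2008.

\bibitem{ley} O.~Ley. Lower-bound gradient estimates for first-order Hamilton-Jacobi equations and applications to the regularity of propagating fronts. \emph{Adv. Differential Equations}, 6:547--576, 2001.

\bibitem{nn} A.~Nakayasu and T.~Namba. Stability properties and large time behavior of viscosity solutions of Hamilton-Jacobi equations on metric spaces. arXiv:1602.00530.

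\bibitem{nr} G.~Namah and J.-M.~Roquejoffre. Remarks on the long time behaviour of the solutions of Hamilton-Jacobi equations. \emph{Comm. Partial Differential Equations}, 24:883--893, 1999.

\end{thebibliography}

\end{document}
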